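\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\FD}{D_{fr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\triend}{\mbox{}\hfill$\triangle$}
\newcommand{\black}{\mbox{}\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{An elementary proof of the restriction theorems for framed sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
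We give a short, self-contained proof of Sala's theorem that $\mu$-semistability and $\mu$-stability of framed sheaves are preserved by restriction to general hypersurfaces of large degree. No restriction theorem for ordinary sheaves is assumed: a destabilizing subsheaf is lifted from a single hypersurface by a dimension count, and its degree is estimated by B\'ezout's theorem. The extra hypotheses previously imposed in the $\mu$-stable case turn out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Framed sheaves came to algebraic geometry from gauge theory, when Donaldson \cite{Do} identified framed instantons on $S^4$ with vector bundles on the projective plane trivialized along a line. Huybrechts and Lehn \cite{HL1,HL2} then studied, on any nonsingular projective variety, pairs $\EE=(E,\alpha)$ formed by a coherent sheaf $E$ and a morphism $\alpha$ to a fixed sheaf $F$. Their notion of $\mu$-(semi)stability depends on a polarization and on a positive rational number $\delta_1$.

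In \cite{Sa}, Sala extended to these pairs the restriction theorems of Mehta and Ramanathan \cite{MR1,MR2}. His result is an ingredient in the construction of the Uhlenbeck-Donaldson compactification for framed sheaves \cite{BMT}. The purpose of this paper is to give an elementary proof of it, in the following form (see Theorem \ref{thm:main}).

\begin{theorem*}
Let $X$ be a nonsingular irreducible projective variety of dimension $d\geq 2$ over an algebraically closed field of characteristic zero, and let $\OO_X(1)$ be very ample. Let $\EE=(E,\alpha\colon E\to F)$ be a framed sheaf of positive rank, where $\alpha\neq0$ and $F$ is supported on a divisor $\FD$. Suppose that $\EE$ is $\mu$-semistable (resp.\ $\mu$-stable) with respect to $\delta_1$. Then for every sufficiently large $a$ there is a dense open subset $U_a\subset|\OO_X(a)|$ of smooth divisors $D$, transverse to $\FD$, for which $\EE|_D$ is $\mu$-semistable (resp.\ $\mu$-stable) with respect to $a\delta_1$.
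\end{theorem*}

In the $\mu$-stable case, \cite{Sa} also assumes that $F$ is a locally free $\OO_{\FD}$-module, that $E$ is locally free near $\FD$, and that $\alpha|_{\FD}$ is an isomorphism. We need none of these conditions.

The proof in \cite{Sa} adapts the method of Mehta and Ramanathan, as do the later restriction theorems of \cite{Pu,Pav}. It requires framed versions of the relative Harder-Narasimhan filtration and of the socle, together with a degeneration to reducible hypersurfaces. For ordinary sheaves there are two other standard methods. Flenner's \cite{Fl} combines the relative Harder-Narasimhan filtration with an argument of Grauert-M\"ulich type. That of Bogomolov and Langer (\cite[Theorem 7.3.5]{HL}, \cite[Theorem 5.2]{La}) rests on Bogomolov's inequality.

Our argument uses none of these tools, and no families of sheaves. It has two parts. First, the $\mu$-semistability of $\EE$ amounts to
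\[
\mu_{\max}(\ker\alpha)\leq\frac{\deg E-\delta_1}{\rk E}\leq\mu_{\min}(E),
\]
and its $\mu$-stability to the corresponding strict inequalities. The outer terms are slopes of ordinary $\mu$-stable sheaves, so it is enough to restrict such a sheaf $G$. Second, a destabilizing subsheaf of $G|_D$, with $D\in|\OO_X(a)|$, gives a map of degree $O(a)$ from $D$ to a Grassmannian. A dimension count shows that this map is defined by forms of degree $c=O(\sqrt a)$ on $X$. Since $c$ is much smaller than $a$, these forms define a subsheaf of $G$, and by B\'ezout's theorem that subsheaf destabilizes $G$. Besides basic facts on coherent sheaves, we use only the theorems of Bertini and B\'ezout and the vanishing of $H^1(X,\OO_X(-j))$ for $j\gg0$.

Several ingredients have precedents. Expressing the stability of a pair by two slope inequalities goes back to Bradlow \cite{Br}, for bundles with a section. The statement of Theorem \ref{thm:stable} is known by the work of Bogomolov and Langer, with a bound on $a$ that, unlike ours, is given in terms of Chern classes. Passing from the stable to the semistable case by a filtration is standard (cf.\ \cite[Corollary 5.4]{La}), and so is viewing the degree of a subsheaf as the height of its Pl\"ucker point (see, e.g., \cite{Mo}). Lifting a Pl\"ucker vector from $D$ and checking its equations is the last step of the proof of Mehta and Ramanathan (see \cite[Theorem 7.2.1]{HL}). Most of their proof serves to show that the determinant of the destabilizing sheaf comes from a line bundle on $X$ independent of $a$. We avoid this by replacing the inverse of that determinant with $\OO_D(c)$, through an auxiliary form found in the manner of Siegel's lemma. Finally, pencils of small degree on a divisor were extended to the ambient variety, by other methods, by Serrano \cite{Se} and Paoletti \cite{Pao}. For maps from plane curves, forms of small degree are combined with B\'ezout's theorem in \cite[Section 20.1]{Max}.

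\subsection*{Conventions}

The ground field $k$ is algebraically closed of characteristic zero. All sheaves are coherent, and points need not be closed. A \emph{polarized variety} is a nonsingular irreducible projective variety $Y$ of positive dimension with a very ample line bundle $\OO_Y(1)$. For a sheaf $G$ on $Y$ we put $\deg G=c_1(G)\cdot c_1(\OO_Y(1))^{\dim Y-1}$, and $\mu(G)=\deg G/\rk G$ if $\rk G>0$. The degree is an integer, is additive in exact sequences, and is nonnegative on torsion sheaves. Degrees of subschemes are also taken with respect to $\OO_Y(1)$. The empty scheme has degree zero and is allowed as a subscheme of any pure codimension.

An open subset of $Y$ is \emph{big} if its complement has codimension at least two. A torsion free sheaf is locally free on a big open subset, and sections of a vector bundle extend uniquely from a big open subset to $Y$. A subsheaf is \emph{saturated} if the quotient is torsion free. If $G$ is torsion free, then $G^\vee(j)$ is globally generated for $j\gg0$. Dualizing, we get a finite-dimensional vector space $V$ and an embedding
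\begin{equation}\label{eq:embed}
G(-j)\subset V\otimes\OO_Y
\end{equation}
which is the inclusion of a subbundle wherever $G$ is locally free.

Throughout, $X$ is a polarized variety of dimension $d\geq2$, and $D$ is a smooth member of $|\OO_X(a)|$, polarized by $\OO_X(1)|_D$. Recall that $H^1(X,\OO_X(-j))=0$ for $j\gg0$ and that $D$ is irreducible \cite[III.7.8 and III.7.9]{Ha}. We shall often use the following two facts.
\begin{itemize}
\item[(R1)] For $j<a$, a section of $\OO_X(j)$ that vanishes on $D$ is zero.
\item[(R2)] Suppose that $D$ contains no point of the finite set $\Ass(G)$ of associated points of a sheaf $G$; this is automatic if $G$ is torsion free. Then short exact sequences ending in $G$ stay exact on $D$, and $\rk G|_D=\rk G$, $\deg G|_D=a\deg G$.
\end{itemize}
The first holds because $H^0(X,\OO_X(j-a))=0$. In the second, the equation of $D$ is not a zero divisor on $G$, so $\mathcal{T}or_i(G,\OO_D)=0$ for $i>0$, and a finite locally free resolution of $G$ restricts to one of $G|_D$.

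We use Bertini's theorem in two forms. A general member of a linear system on a nonsingular variety is nonsingular away from the base locus \cite[III.10.9.2]{Ha}, and a general hyperplane section of a reduced projective scheme is reduced \cite[Section 3.4]{FOV}. If $\FD$ is singular, \emph{transverse to} $\FD$ means transverse to each piece of a fixed finite partition of its support into nonsingular locally closed subvarieties.

\subsection*{Notation}

In a statement containing ``(semi)stable'', the sign $(\leq)$ is to be read as $\leq$ in the semistable case and as $<$ in the stable case. The symbol $\blacksquare$ ends the proof of a claim made inside another proof, and $\triangle$ ends an example.

\section{Preliminaries on slopes}

In this section we recall how the extremal slopes of a sheaf on a polarized variety $Y$ are read off from a filtration with $\mu$-stable factors. The material is standard.

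A nonzero sheaf $G$ is \emph{$\mu$-stable} if it is torsion free and $\mu(S)<\mu(G)$ for every subsheaf $S$ with $0<\rk S<\rk G$. In that case every subsheaf $S$ satisfies $\deg S\leq\mu(G)\rk S$, and every quotient $Q$ satisfies $\deg Q\geq\mu(G)\rk Q$.

For a sheaf $G$ of positive rank, let $\mu_{\min}(G)$ be the least slope of a quotient of positive rank. If $G$ is torsion free, let $\mu_{\max}(G)$ be the greatest slope of a nonzero subsheaf. The next lemma shows that these extrema are attained.

\begin{lemma}\label{lem:filt}
A sheaf $G$ of positive rank has a filtration $G_0\subset G_1\subset\dots\subset G_l=G$ such that $G_0$ is a torsion sheaf and the factors $Q_i=G_i/G_{i-1}$ are $\mu$-stable with $\mu(Q_1)\geq\dots\geq\mu(Q_l)$. For any such filtration, $\mu_{\min}(G)=\mu(Q_l)$. If $G_0=0$, then $G$ is torsion free and $\mu_{\max}(G)=\mu(Q_1)$.
\end{lemma}

\begin{proof}
Let $G_0$ be the torsion subsheaf. Suppose that $G/G_{i-1}$ is torsion free and nonzero. The slopes of its subsheaves have bounded denominators. They are bounded above by \eqref{eq:embed}, since a subsheaf of a trivial bundle has nonpositive degree. Among the subsheaves of greatest slope take one of least rank, and let $Q_i=G_i/G_{i-1}$ be its saturation. Then $Q_i$ is $\mu$-stable and $G/G_i$ is torsion free, so we can iterate. The inequality $\mu(G_{i+1}/G_{i-1})\leq\mu(Q_i)$ gives $\mu(Q_{i+1})\leq\mu(Q_i)$.

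Now take any filtration as in the statement. A quotient $Q$ of $G$ is an iterated extension of quotients of $G_0,Q_1,\dots,Q_l$, hence $\deg Q\geq\mu(Q_l)\rk Q$. If $G_0=0$, a subsheaf $S$ of $G$ is an iterated extension of subsheaves of the $Q_i$, hence it is torsion free and $\deg S\leq\mu(Q_1)\rk S$. The bounds are attained by $Q_l$ and $Q_1$.
\end{proof}

\section{Characterization of $\mu$-(semi)stability by extremal slopes}

In this section we rewrite the $\mu$-(semi)stability condition for framed sheaves in terms of ordinary sheaves. Fix a torsion sheaf $F$ on a polarized variety $Y$ and a rational number $\delta_1>0$.

\begin{definition}[\cite{HL2,Sa}]\label{def:framed}
A \emph{framed sheaf} is a pair $\EE=(E,\alpha\colon E\to F)$. Assume that $\rk E>0$ and $\alpha\neq0$, and put $\mu(\EE)=(\deg E-\delta_1)/\rk E$. Then $\EE$ is \emph{$\mu$-(semi)stable with respect to} $\delta_1$ if $\ker\alpha$ is torsion free and
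\begin{itemize}
\item[(a)] $\deg E'\;(\leq)\;\mu(\EE)\rk E'$ whenever $0\neq E'\subseteq\ker\alpha$,
\item[(b)] $\deg E'-\delta_1\;(\leq)\;\mu(\EE)\rk E'$ whenever $E'\subset E$ and $\rk E'<\rk E$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:char}
A framed sheaf $\EE=(E,\alpha)$ with $\rk E>0$ and $\alpha\neq0$ is $\mu$-(semi)stable if and only if $\ker\alpha$ is torsion free and
\begin{equation}\label{eq:char}
\mu_{\max}(\ker\alpha)\;(\leq)\;\mu(\EE)\;(\leq)\;\mu_{\min}(E).
\end{equation}
\end{proposition}

\begin{proof}
Condition (a) is the first inequality. Since $\deg E'-\delta_1=\mu(\EE)\rk E-\deg(E/E')$, condition (b) says that $\mu(\EE)\;(\leq)\;\mu(E/E')$ for all quotients $E/E'$ of positive rank. This is the second inequality.
\end{proof}

\begin{example}
Let $E$ be a torsion free $\mu$-semistable sheaf on $X$, let $\alpha$ be the restriction map to a hyperplane section, and let $\delta_1=\rk E\cdot\deg X$. Then $\ker\alpha\simeq E(-1)$ has slope $\mu(\EE)$, so $\EE$ is $\mu$-semistable. For general $D$, the $\mu$-semistability of $\EE|_D$ implies that of $E|_D$. Thus the framed restriction theorem contains the semistable theorem of Mehta and Ramanathan, and a proof from first principles has to prove the latter too. \triend
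\end{example}

\section{Rational maps of small height}

In this section we show that a rational map of small height from $D$ to a projective space lifts to $X$, and we bound the height of the lift. This is the main step of the paper; it involves neither framings nor stability.

Let $W$ be a finite-dimensional vector space, $\PP(W)$ its space of lines, and $N$ a line bundle on a polarized variety $Y$. A nonzero element $u\in W\otimes H^0(Y,N)$ defines a rational map $[u]\colon Y\dashrightarrow\PP(W)$. The \emph{coordinates} of $u$ are the sections $\ell(u)$ with $\ell\in W^\vee$. Its \emph{fixed divisor} $B$ is the largest effective divisor on which, as a scheme, all the coordinates vanish. Dividing $u$ by an equation of $B$ gives an element of $W\otimes H^0(Y,N(-B))$ with zero fixed divisor. Every rational map has such a representative, unique up to isomorphism. So the following number depends only on the map.

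\begin{definition}
The \emph{height} of $[u]$ is $\hgt[u]:=\deg N-\deg B$.
\end{definition}

For instance, let $G\subset V\otimes\OO_Y$ be a subbundle on a big open subset, and let $S\subset G$ be a saturated subsheaf of rank $s>0$. Then $S$ too is a subbundle of $V\otimes\OO_Y$ on a big open subset. Its determinant therefore gives an element of $\Lambda^sV\otimes H^0(Y,(\det S)^\vee)$ with zero fixed divisor. The resulting \emph{Pl\"ucker map} $\varphi_S\colon Y\dashrightarrow\PP(\Lambda^sV)$ satisfies
\begin{equation}\label{eq:plucker}
\hgt\varphi_S=-\deg S.
\end{equation}

\begin{lemma}\label{lem:count}
Let $Z\subset X$ be a reduced closed subscheme of pure codimension two, and $c$ a positive integer with $\deg Z\leq c^2/d^2$. Then some nonzero section of $\OO_X(c)$ vanishes on $Z$.
\end{lemma}

\begin{proof}
A reduced projective scheme $T$ of pure dimension $n$ satisfies the well-known bound
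\[
h^0(\OO_T(j))\leq\binom{j+n}{n}\deg T\qquad(j\geq0).
\]
Indeed, this is clear for $n=0$. For $n>0$ we have $h^0(\OO_T(-1))=0$, and a general hyperplane section $T'$ is reduced, of pure dimension $n-1$ and of the same degree. The sequences $0\to\OO_T(i-1)\to\OO_T(i)\to\OO_{T'}(i)\to0$ give $h^0(\OO_T(j))\leq\sum_{i=0}^jh^0(\OO_{T'}(i))$, and the bound follows by induction on $n$.

Pulling back forms along a finite linear projection $X\to\PP^d$, we now obtain
\[
h^0(\OO_X(c))\geq\binom{c+d}{d}=\frac{(c+d)(c+d-1)}{d(d-1)}\binom{c+d-2}{d-2}>\frac{c^2}{d^2}\binom{c+d-2}{d-2}\geq h^0(\OO_Z(c)).
\]
Hence restriction to $Z$ has a nonzero kernel.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $0<c<a$ be integers with $H^1(X,\OO_X(c-a))=0$. Let $D\in|\OO_X(a)|$ be smooth, and let $\varphi\colon D\dashrightarrow\PP(W)$ be a rational map with $\hgt\varphi\leq c^2/d^2$. Then there is $w\in W\otimes H^0(X,\OO_X(c))$ such that $w|_D\neq0$, $[w|_D]=\varphi$ and
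\begin{equation}\label{eq:lift}
(a-c)\hgt[w]\leq\hgt\varphi.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: construction of $w$.} Write $\varphi=[u]$, where $u$ has zero fixed divisor. By Bertini's theorem, the divisor $Z\subset D$ of a general coordinate $u_0$ of $u$ is reduced. Its degree is $\hgt\varphi$, so Lemma \ref{lem:count} gives a nonzero $g\in H^0(X,\OO_X(c))$ vanishing on $Z$. Then $g|_D$ is divisible by $u_0$, and it is nonzero by (R1). Thus
\[
(g|_D/u_0)\cdot u\in W\otimes H^0(D,\OO_D(c))
\]
is nonzero and defines $\varphi$. Since $H^1(X,\OO_X(c-a))=0$, it is the restriction of an element $w\in W\otimes H^0(X,\OO_X(c))$.

\emph{Step 2: the estimate.} Dividing $w$ by an equation of its fixed divisor, we get $w'\in W\otimes H^0(X,A)$ with zero fixed divisor, where $A$ is a line bundle of degree $\hgt[w]$. The restriction $w'|_D$ is nonzero and still defines $\varphi$. If $\Phi\subset D$ is the fixed divisor of $w'|_D$, then
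\[
\hgt\varphi=a\deg A-\deg\Phi.
\]
Regard $\Phi$ as a closed subscheme of $X$, of pure codimension two. All coordinates of $w'$, and hence all coordinates of $w$, vanish on it. Let $M\in|\OO_X(c)|$ be the divisor of a nonzero coordinate of $w$, and let $M'\in|A|$ be the divisor of a general coordinate of $w'$. As $w'$ has zero fixed divisor, $M$ and $M'$ have no common component. By B\'ezout's theorem, the scheme $M\cap M'$ has pure codimension two and degree $c\deg A$. It contains $\Phi$ as a subscheme, so $\deg\Phi\leq c\deg A$. This proves \eqref{eq:lift}.
\end{proof}

\section{Restriction theorems}

In this section we apply Proposition \ref{prop:lift} to Pl\"ucker maps in order to restrict $\mu$-stable sheaves. The framed theorems then follow from Proposition \ref{prop:char}, both at once.

We say that a property holds \emph{for suitable} $D$ if there are an integer $a_0$ and a finite set $\Sigma$ of points of $X$ such that it holds for all $a\geq a_0$ and all smooth $D\in|\OO_X(a)|$ containing no point of $\Sigma$. For each $a$ these divisors form a dense open subset of $|\OO_X(a)|$. If finitely many properties hold for suitable $D$, then so does their conjunction.

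\subsubsection*{Nonframed case}

We begin with a single $\mu$-stable sheaf.

\begin{theorem}\label{thm:stable}
If $G$ is a $\mu$-stable sheaf on $X$, then $G|_D$ is $\mu$-stable for suitable $D$.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of $\Sigma$ and $a_0$.} Twisting does not affect $\mu$-stability. So by \eqref{eq:embed} we may assume that $G\subset V\otimes\OO_X$ is a subbundle on a big open subset $X^\circ$. Put $r=\rk G$ and $e=-\deg G\geq0$.

Let $\Sigma$ consist of the associated points of $(V\otimes\OO_X)/G$ and the generic points of $X\setminus X^\circ$. If $D$ contains no point of $\Sigma$, then $G|_D\subset V\otimes\OO_D$ by (R2), so $G|_D$ is torsion free. Moreover it is a subbundle on $D\cap X^\circ$, which is big in $D$.

Let $\eta$ be the generic point of $X$. For each $0<s<r$, choose finitely many linear forms $\lambda_{s,i}$ that cut out the subspace $\Lambda^sG_\eta$ of $\Lambda^sV\otimes k(X)$. After clearing denominators we may assume that
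\[
\lambda_{s,i}\in(\Lambda^sV)^\vee\otimes H^0(X,\OO_X(m))
\]
for a single $m\geq0$, which we take so large that $H^1(X,\OO_X(-j))=0$ for all $j>m$. The $\lambda_{s,i}$ vanish on the subbundle $\Lambda^sG|_{X^\circ}$, because they do so at $\eta$.

Put $c=\lfloor d\sqrt{ae}\rfloor+1$. Since $c=O(\sqrt a)$, there is $a_0$ such that
\begin{equation}\label{eq:large}
a>m+(re+2)c\qquad\text{for all }a\geq a_0.
\end{equation}

\emph{Step 2: lifting a destabilizing subsheaf.} Let $a\geq a_0$, and let $D\in|\OO_X(a)|$ be smooth and contain no point of $\Sigma$. Suppose that $G|_D$ is not $\mu$-stable. Then it has a saturated subsheaf $S$ of rank $0<s<r$ with $\mu(S)\geq\mu(G|_D)=-ae/r$. By \eqref{eq:plucker},
\begin{equation}\label{eq:destab}
\hgt\varphi_S\leq ase/r\leq c^2/d^2.
\end{equation}
As $a-c>m$, Proposition \ref{prop:lift} applies to $\varphi_S$ and yields $w\in\Lambda^sV\otimes H^0(X,\OO_X(c))$.

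\smallskip
\emph{Claim}: $[w]$ is the Pl\"ucker map of a saturated subsheaf $\tilde S\subset G$ of rank $s$.

\smallskip
\noindent\emph{Proof.} The decomposable vectors in $\Lambda^sV$ are cut out, over any extension of $k$, by the Pl\"ucker quadrics $q$. Consider the sections
\[
q(w)\in H^0(X,\OO_X(2c)),\qquad\lambda_{s,i}(w)\in H^0(X,\OO_X(c+m)).
\]
At a general point $x\in D$ the vector $w(x)$ spans the line $\Lambda^sS(x)\subset\Lambda^sG(x)$. So all these sections vanish on $D$. Since $2c<a$ and $c+m<a$ by \eqref{eq:large}, they are zero by (R1). Hence $w_\eta$ spans $\Lambda^sP$ for an $s$-dimensional subspace $P\subset V\otimes k(X)$, and $\Lambda^sP\subset\Lambda^sG_\eta$. This inclusion forces $P\subset G_\eta$. Take for $\tilde S$ the sheaf of sections of $G$ whose germ at $\eta$ lies in $P$. \black

\smallskip
\emph{Step 3: comparison of degrees.} By \eqref{eq:plucker} we have $\hgt[w]=-\deg\tilde S$. The $\mu$-stability of $G$ gives $r\hgt[w]>se$, and so $r\hgt[w]\geq se+1$. From \eqref{eq:lift} and \eqref{eq:destab} we get
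\[
(a-c)(se+1)\leq r(a-c)\hgt[w]\leq r\hgt\varphi_S\leq ase.
\]
Therefore $a\leq(se+1)c$, which contradicts \eqref{eq:large}.
\end{proof}

\begin{corollary}\label{cor:slopes}
Let $G$ be a sheaf of positive rank on $X$. For suitable $D$ we have $\mu_{\min}(G|_D)=a\mu_{\min}(G)$. If $G$ is torsion free, then for suitable $D$ so is $G|_D$, and $\mu_{\max}(G|_D)=a\mu_{\max}(G)$.
\end{corollary}

\begin{proof}
Take a filtration $G_\bullet$ as in Lemma \ref{lem:filt}. Its factors $Q_i$ are torsion free, so by (R2) it restricts to a filtration of $G|_D$ with factors $Q_i|_D$ of slopes $a\mu(Q_i)$. For suitable $D$, the sheaf $G_0|_D$ has rank zero by (R2), and all the $Q_i|_D$ are $\mu$-stable by Theorem \ref{thm:stable}. Now apply Lemma \ref{lem:filt} on $D$.
\end{proof}

\subsubsection*{Framed case}

We can now prove the result stated in the Introduction.

\begin{theorem}\label{thm:main}
Let $F$ be a sheaf on $X$ supported on a divisor $\FD$, and let $\EE=(E,\alpha\colon E\to F)$ be a framed sheaf with $\rk E>0$ and $\alpha\neq0$. If $\EE$ is $\mu$-(semi)stable with respect to $\delta_1$, then for suitable $D$ the restriction $\EE|_D=(E|_D,\alpha|_D)$ has nonzero framing and is $\mu$-(semi)stable with respect to $a\delta_1$.

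In particular, there is $a_0$ such that for every $a\geq a_0$ this conclusion holds on a dense open subset $U_a\subset|\OO_X(a)|$ consisting of smooth divisors transverse to $\FD$.
\end{theorem}

\begin{proof}
Put $K=\ker\alpha$ and $I=\operatorname{Im}\alpha$. We may assume that $D$ contains no associated point of $E$, $F$, $I$ or $F/I$. By (R2), the sheaf $F|_D$ is torsion, the sequence
\[
0\longrightarrow K|_D\longrightarrow E|_D\longrightarrow I|_D\longrightarrow0
\]
is exact, and $I|_D\to F|_D$ is injective. So $\alpha|_D$ has kernel $K|_D$ and image $I|_D$.

Since $\rk K=\rk E$, condition (a) of Definition \ref{def:framed} for $E'=K$ gives $\deg I\geq\delta_1$. Hence $\deg I|_D=a\deg I>0$, and $\alpha|_D\neq0$. With respect to $a\delta_1$ we therefore have
\[
\mu(\EE|_D)=\frac{a\deg E-a\delta_1}{\rk E}=a\mu(\EE).
\]
By Corollary \ref{cor:slopes}, for suitable $D$ the sheaf $K|_D$ is torsion free and
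\[
\mu_{\max}(K|_D)=a\mu_{\max}(K),\qquad\mu_{\min}(E|_D)=a\mu_{\min}(E).
\]
Thus restriction to $D$ multiplies all three terms of \eqref{eq:char} by $a$. The inequalities, strict or not, are preserved, and $\EE|_D$ is $\mu$-(semi)stable by Proposition \ref{prop:char}.

The last assertion follows because, by Bertini's theorem, a general member of $|\OO_X(a)|$ is also transverse to $\FD$.
\end{proof}

\end{document}
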